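\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\CP{\mathbb{C}P^1}
\def\l{\lambda}
\def\g{\gamma}
\def\d{\partial}
\def\L{\mathcal{L}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\H{\mathcal{H}}
\def\O{\mathcal{O}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}
\def\tr{\operatorname{tr}}

\begin{document}
\title{Integrable systems related to branched coverings of arbitrary genus and their general solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
An explicit polynomial integrable system is attached to every Hurwitz space, with no restriction on the genus, the ramification or the matrix dimension. Its Goursat problem is solved for arbitrary holomorphic data. Its tau-function is a Fredholm determinant, and its only movable singularities are poles. Isomonodromic solutions, and also algebraic solutions, are dense among all solutions. For the elliptic systems of Shramchenko \cite{Shr} we obtain the general solution, the Painlev\'e property, and a converse to the construction of solutions from the elliptic Schlesinger system.

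\section{Introduction}

The integrability of the Ernst equation
\[
((x-y)G_xG^{-1})_y+((x-y)G_yG^{-1})_x=0
\]
was found by Belinskii and Zakharov \cite{BZ} and by Maison \cite{Mai}. Its spectral parameter lives on the two-fold covering of the $\l$-sphere branched at $x$ and $y$, so the spectral curve moves with the independent variables. Burtsev, Zakharov and Mikhailov \cite{BZM} gave a general scheme for equations of this kind. Kokotov and Korotkin \cite{KK} realized it on Hurwitz spaces. They take the branch points $\l_1,\dots,\l_M$ of a simple covering $\L$ as times and study the linear system
\begin{equation}
\d_m\Psi=U_m\Psi .
\label{lin}
\end{equation}
Here $\d_m$ is the derivative in $\l_m$ at fixed $\l$, and the $K\times K$ matrix $U_m$ has a simple pole at the ramification point $P_m$ over $\l_m$. In genus zero the compatibility conditions are explicit. The construction of \cite{KK} extends to genus $g\ge2$, but there the $U_m$ are multivalued, with transformation laws that depend on the times. As explained in \cite{Shr}, this is an obstacle to writing explicit equations.

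Shramchenko \cite{Shr} overcame the obstacle in genus one by using the elliptic $r$-matrix. Her main result is that the system
\begin{equation}
\d_nJ_m=-\alpha_n\rho'(\g_m-\g_n)J_m-\alpha_m r'(\g_m-\g_n)J_n-[J_m,\,r(\g_m-\g_n)J_n],
\label{ell}
\end{equation}
$m\ne n$, for traceless matrices $J_m$ is the compatibility condition of (\ref{lin}) with $U_m=r(\nu-\g_m)J_m$. The notation is recalled in section \ref{sec-ell}. She also defined a tau-function by
\begin{equation}
\d_m\log\tau_{\rm ell}=\frac{\tr J_m^2}{2\alpha_m},
\label{tauell}
\end{equation}
and showed that every solution of Takasaki's elliptic Schlesinger system \cite{Tak} gives a solution of (\ref{ell}). This leaves open what the general solution is, which singularities it has, and how large the isomonodromic class is.

We answer these questions in every genus. Let $\F(\l,y)=0$ be a suitable plane model of an $N$-fold covering, and put $h_m=\d_my$. The unknowns are $NK\times NK$ matrices $A_m$ and a matrix polynomial $L(\l)$ with $\F(\l,L)=0$. Our system is
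\begin{align}
\d_nA_m&=\frac{[A_m,A_n]}{\l_m-\l_n},\qquad m\neq n,\label{s1}\\
\d_mL&=h_m(\l,L)+\frac{[L,A_m]}{\l-\l_m},\label{s2}\\
0&=\F_y(\l_m,L(\l_m))\,A_m .\label{s3}
\end{align}
It is polynomial in the unknowns, and for hyperelliptic coverings of any genus it is quadratic. The main results are the following.
\begin{itemize}
\item The system (\ref{s1})--(\ref{s3}) is equivalent to the compatibility of (\ref{lin}), in any genus and for any ramification (Theorem \ref{thm-sys}).
\item Holomorphic data on the coordinate axes through a point determine exactly one solution. If the data are given on disjoint simply connected domains, the solution is meromorphic on their product. Its poles are the zeros of a Fredholm determinant (Theorems \ref{thm-gen} and \ref{thm-tau}).
\item If the data continue along all paths in a domain $\Omega$ punctured at the initial branch points, the solution is meromorphic on the universal cover of the space of $M$ distinct points of $\Omega$ (Theorem \ref{thm-pain}).
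\item Every solution is a limit of isomonodromic solutions, and also a limit of algebraic solutions (Theorem \ref{thm-dense}).
\end{itemize}
For the system (\ref{ell}) it follows that the $J_m$ can be prescribed freely on the axes, that $\tau_{\rm ell}^K$ is holomorphic and vanishes exactly at the poles, and that the solutions constructed in \cite{Shr} are dense (Theorem \ref{thm-ell}). We treat holomorphic data only, and we do not study collisions of branch points.

Several of the ideas are known for the Ernst equation, the case $g=0$, $N=2$. The gluing construction of section \ref{sec-lin} extends the twistor description of Woodhouse and Mason \cite{WM}. Assembling a solution from its characteristic data is a nonlinear d'Alembert formula in the sense of Krichever \cite{Kr80}. The Goursat problem for the Ernst equation was solved, for non-analytic data as well, by Hauser and Ernst \cite{HE}; see also \cite{LM}. Linear systems of doubled size with poles at the branch points, and monodromy data depending on $\l$, appear in the work of Alekseev \cite{Al}. Approximation by solutions of B\"acklund type was studied by Ansorg, Kleinw\"achter, Meinel and Neugebauer \cite{AKMN}.

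In genus zero, \cite{KK} constructs solutions from Riemann--Hilbert problems. The passage from bundles on a covering to matrix polynomials is the spectral correspondence \cite{BNR}. Korotkin \cite{Kor} used line bundles on coverings to solve the Schlesinger equations, whose off-diagonal part is (\ref{s1}). Our determinant is of Segal--Wilson type \cite{SW,CGL}, and the proof of the Painlev\'e property adapts Malgrange's argument \cite{Mal} to monodromy that depends on $\l$. Related topics are isomonodromy in higher genus \cite{Kr02}, Fredholm determinants on Riemann surfaces \cite{BR}, and non-autonomous Lax pairs from gauge theory \cite{KSWY}. To our knowledge, apart from the results just cited for the Ernst equation, Theorems \ref{thm-tau}--\ref{thm-ell} are new even in genus zero and one.

Section \ref{sec-lin} classifies the compatible linear systems (\ref{lin}). In section \ref{sec-int} we derive the equations (\ref{s1})--(\ref{s3}), construct the tau-function, prove the Painlev\'e property and write out the two-fold case. Section \ref{sec-iso} contains the density theorem, and section \ref{sec-ell} applies the theory to (\ref{ell}).

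\section{Linear systems on a family of branched coverings}
\label{sec-lin}

Let $\pi:\L\to\CP$ be a connected $N$-fold covering of genus $g$ with finite branch points $\l_1,\dots,\l_M$, $M\ge2$. The ramification over these points and over $\infty$ is arbitrary. Let $t=(\l_1,\dots,\l_M)$ vary in a simply connected domain $B$, with the $\l_m$ distinct and the monodromy fixed. We get a family of coverings $\L_t$. Its total space $X$ is smooth and has a finite map $\pi=(t,\l):X\to B\times\CP$.

Near a point of ramification index $e\ge1$ over $\l_m$ we use coordinates $(t,x)$ with $x^e=\l-\l_m$. There
\begin{equation}
\d_m=\frac{\d}{\d\l_m}\Big|_x-\frac{1}{e\,x^{e-1}}\frac{\d}{\d x}.
\label{field}
\end{equation}
Elsewhere the vector field $\d_m$ is holomorphic. A \emph{leaf} is a connected component of a level set of $\l$ in $X$.

Fix a closed complex subgroup $G\subset GL(K,\C)$. A $G$-bundle is a holomorphic vector bundle with structure group $G$, and a frame is always a $G$-frame.

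\medskip\noindent\textbf{Definition.}
A \emph{Lax bundle} over $B$ is a $G$-bundle $E$ on $X$ with commuting operators $\nabla_1,\dots,\nabla_M$ of the following form. In each local frame $\nabla_m=\d_m-U_m$, where $U_m$ takes values in the Lie algebra of $G$. It is holomorphic except for poles of order at most $e-1$ in $x$ at the points of index $e$ over $\l_m$. A frame is \emph{flat} if all $\nabla_m$ annihilate it.
\medskip

By (\ref{field}) the condition on the poles does not depend on the frame. For a simple covering, a Lax bundle is a compatible system (\ref{lin}); the transition functions of $E$ record the multivaluedness of the $U_m$. The definition and Theorems \ref{thm-gen} and \ref{thm-sys} apply equally when only some of the $\l_m$ vary.

A \emph{box} is a product $B=D_1\times\dots\times D_M$ of pairwise disjoint simply connected plane domains, with a base point $t^0$. Its $m$-th \emph{axis} is the set where $\l_n=\l_n^0$ for all $n\neq m$. We write $\L_0$ and $E_0$ for the fibres over $t^0$, and $X_m$ for the part of $X$ where $\l\in D_m$. Each component of $X_m$ has the form $\{(t,x):\l_m+x^e\in D_m\}$.

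\begin{lemma}\label{lem}
A Lax bundle over a box has a flat frame on each $X_m$.
\end{lemma}

\noindent\textit{Proof.}
On a component of $X_m$ take $\l$, $x$ and the $\l_n$ with $n\ne m$ as coordinates. Then $\d/\d x=-e\,x^{e-1}\d_m$ and $\d/\d\l_n=\d_n$. The operators $-e\,x^{e-1}\nabla_m$ and $\nabla_n$ are holomorphic and commute. So they define a nonsingular flat connection along the leaves.

The leaf $\{x:\l-x^e\in D_m\}\times\prod_{n\neq m}D_n$ is simply connected. It meets the curve $\{x=0,\ \l_n=\l_n^0\}\cong D_m$ exactly once. Trivialize $E$ on this curve and extend the frame by parallel transport.
\hfill$\Box$

\medskip
The next theorem gives all Lax bundles in terms of free functions of one variable.

\begin{theorem}\label{thm-gen}
Let $B$ be a box and $E_0$ a $G$-bundle on $\L_0$.
\begin{enumerate}
\item Let $\psi$ be any holomorphic frame of $E_0$ over $\pi^{-1}(\bigcup D_m)$. There is a Lax bundle $E[\psi]$ over $B$ which restricts to $E_0$ and in which $\psi$ extends to a flat frame on $\bigcup X_m$. It is unique up to a unique isomorphism equal to the identity on $E_0$. Every Lax bundle over $B$ which restricts to $E_0$ has this form.
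\item $E[\psi]$ and $E[\psi']$ are isomorphic near $t^0$, identically on $E_0$, if and only if $\psi^{-1}\psi'$ is a function of $\l$ on each component of $\pi^{-1}(\bigcup D_m)$. The isomorphism then extends over $B$.
\item Lax bundles over the $M$ axes, all restricting to $E_0$, extend to a unique Lax bundle over $B$.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof.}
1. Take a smaller box $B'=\prod D'_m$ with $\l_m^0\in D_m'\Subset D_m$. Over $B'$, the part of $X$ where $\l\notin\bigcup\overline{D'_m}$ is the product of $B'$ with an open subset of $\L_0$. The $\d_m$ are the coordinate fields of the first factor. On this part take the pull-back of $E_0$, and on each $X_m$ take the trivial bundle, both with $\nabla_m=\d_m$. Glue them by identifying the standard frame with the pull-back of $\psi$. Both frames are flat, so we get a Lax bundle over $B'$.

Let $E$ be any Lax bundle with the stated properties. Parallel transport from $\L_0$ identifies it with the first piece, and the flat extension of $\psi$ identifies it with the others. Hence $E$ is isomorphic to the glued bundle. The isomorphism is unique because the leaves through $\L_0$ fill an open set. The bundles built for an exhausting sequence of boxes $B'$ therefore patch together. The last assertion is Lemma \ref{lem}.

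2. The ratio of two flat frames is constant on the leaves. So if the bundles are isomorphic near $t^0$, then $\psi^{-1}\psi'$ is a function of $x^e$ near $x=0$. By analytic continuation it equals $h(\l)$ on the whole component, with $h$ holomorphic on $D_m$. Conversely, for such $h$ the frame $\psi h$ is a flat extension of $\psi'$ in $E[\psi]$, and part 1 gives $E[\psi']\cong E[\psi]$ over $B$.

3. Apply parts 1 and 2 with only $\l_m$ varying. Lax bundles over the $m$-th axis correspond to frames over $\pi^{-1}(D_m)$ modulo functions of $\l$. An $M$-tuple of such classes is exactly what determines a Lax bundle over $B$.
\hfill$\Box$

\section{Integrable systems related to coverings of arbitrary genus}
\label{sec-int}

\subsection{Integrable systems}

Let $G=GL(K,\C)$; a Lax bundle with a smaller group is also one for this group. Call $t$ \emph{regular} if $H^0(\L_t,E_t)=H^1(\L_t,E_t)=0$. Equivalently, the bundle
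\[
W=\pi_*E\otimes\O(1),
\]
of rank $NK$ on $B\times\CP$, is trivial on $\{t\}\times\CP$. We identify $W$ with $\pi_*E$ over $\l\neq\infty$, so that sections of $E$ are the sections of $W$ vanishing at $\infty$.

\medskip\noindent\textbf{Remark.}
Every Lax bundle can be made regular at $t^0$ without changing it near the branch points. Take the $D_m$ small. Twist $E_0$ by a large divisor lying outside $\pi^{-1}(\bigcup\overline{D_m})$, so that $H^1=0$. If a section survives, choose a point of the same region where it does not vanish, and a hyperplane in the fibre not containing its value. Pass to the subsheaf of sections with value in this hyperplane. This lowers both $\dim H^0$ and the degree by one, so $H^1$ stays zero. Repeat until $H^0=0$, keeping the same $\psi$. The system (\ref{lin}) changes only by a meromorphic gauge transformation with singularities at fixed values of $\l$.
\medskip

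By the Riemann--Roch theorem we can choose, locally in $t$, a meromorphic function $y$ on $X$ with the following properties. Its poles lie over $\infty$. For each $m$ it takes distinct values at the points over $\l_m$, and it is a local parameter at each of them. Then $y$ separates the sheets and satisfies an irreducible equation $\F(\l,y;t)=0$, monic of degree $N$ in $y$. The function $\F_y$ vanishes to order exactly $e-1$ at a point of index $e$ over $\l_m$.

Every meromorphic function on $\L_t$ is a polynomial $f(\l,y)$ in $y$ with coefficients rational in $\l$. In particular this holds for $h_m=\d_my=-\F_{\l_m}/\F_y$. If an $NK\times NK$ matrix polynomial $L(\l)$ satisfies $\F(\l,L)=0$, then $f\mapsto L_f=f(\l,L)$ is a homomorphism. We call such an $L$ \emph{admissible} if $L_f$ is finite at every point of $\CP$ over which $f$ is finite. This needs checking only at $\infty$ and below the singular points of the plane curve, and only on an integral basis. So it amounts to a bound on the degree of $L$ and finitely many polynomial equations on its coefficients.

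\begin{theorem}\label{thm-sys}
Holomorphic solutions of (\ref{s1})--(\ref{s3}) on $B$ with admissible $L$, up to constant conjugation, correspond bijectively to isomorphism classes of Lax bundles of rank $K$ for which every point of $B$ is regular. The correspondence is given by a global frame $\mathbf e$ of $W$ in which multiplication by $y$ is $L$ and
\begin{equation}
\nabla_m=\d_m+\frac{A_m}{\l-\l_m}.
\label{conn}
\end{equation}
\end{theorem}

\noindent\textit{Proof.}
Let $E$ be a Lax bundle as in the statement. The operator $(\l-\l_m)\nabla_m$ preserves holomorphic sections, so on $W$ the operator $\nabla_m$ has at most a simple pole, at $\l=\l_m$. Choose a flat frame of $W$ along $B\times\{\infty\}$; it is unique up to a constant matrix. Since $W$ is trivial on the fibres, this frame extends uniquely to a global frame $\mathbf e$. The matrix of $\nabla_m$ in it vanishes at $\infty$, which gives (\ref{conn}). Multiplication by $y$ is an admissible matrix $L$.

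The commutator $[\nabla_m,\nabla_n]$ vanishes at $\infty$, and its residues at $\l_m$ and $\l_n$ vanish exactly when (\ref{s1}) holds. The Leibniz rule $[\nabla_m,L]=L_{\d_my}$ is (\ref{s2}). Finally, $A_m$ is the map induced by $(\l-\l_m)\nabla_m$ on
\[
W/(\l-\l_m)W=\bigoplus E/x^eE ,
\]
where the sum is over the points above $\l_m$. The bound on the poles of $U_m$ says that the image of this map lies in $\bigoplus xE/x^eE$. This subspace is the kernel of multiplication by $\F_y$. So the bound is equivalent to (\ref{s3}).

Conversely, take a solution and let $W$ be the trivial bundle. Let $f$ be holomorphic on $X$ over a neighbourhood of a point of $B\times\CP$. Then $L_f$ is holomorphic in $\l$ for each $t$ by admissibility, and jointly holomorphic by Cauchy's formula. Thus $W$ is a $\pi_*\O_X$-module, and $W=\pi_*E\otimes\O(1)$ for a coherent sheaf $E$. On each $\L_t$ this sheaf is torsion-free of rank $K$. Its fibres have constant dimension, so it is locally free.

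Define $\nabla_m$ by (\ref{conn}). The Leibniz rule holds for functions of $(t,\l)$, and for $y$ by (\ref{s2}); hence it holds for all functions on $X$. By the equivalences above, the $\nabla_m$ commute and have the allowed poles. The two constructions are mutually inverse.
\hfill$\Box$

\medskip
Another choice of $y$ replaces $L$ by some $L_f$ and leaves the $A_m$ unchanged. So we may speak of solutions on domains where no single $y$ is available.

\subsection{Tau-function}

\emph{Goursat data} on a box consist, for each $m$, of a holomorphic solution of (\ref{s2}), (\ref{s3}) with that one index on the $m$-th axis. The matrices $L$ must be admissible and agree at $t^0$. By Theorems \ref{thm-gen} and \ref{thm-sys} such data define a unique Lax bundle over the box, regular at $t^0$. Hence they extend to a unique solution near $t^0$. We now describe this solution on the whole box.

\begin{theorem}\label{thm-tau}
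Let $E=E[\psi]$ be a Lax bundle over a box $B$, with $t^0$ regular. The Fredholm determinant $\tau_E$ defined by (\ref{det}) below is holomorphic on $B$ and has these properties.
\begin{enumerate}
\item Its zero set $\Theta$ is the set of non-regular points.
\item The solution $(L,A_m)$ is meromorphic on $B$ and holomorphic outside $\Theta$. At each point of $\Theta$ at least one $A_m$ is singular.
\item For $m\neq n$,
\begin{equation}
\d_m\d_n\log\tau_E=\frac{\tr A_mA_n}{(\l_m-\l_n)^2}.
\label{hirota}
\end{equation}
\end{enumerate}
\end{theorem}

\noindent\textit{Proof.}
The sections $x^j\psi$, $0\le j<e$, taken on all components of $X_m$, form a frame $\mathbf f_m(t)$ of $W$ over $D_m$. Let $T_m$ be the diagonal matrix with the corresponding entries $j/e$. Then $\nabla_m\mathbf f_m=-\mathbf f_mT_m/(\l-\l_m)$, and $\nabla_n\mathbf f_m=0$ for $n\ne m$. At regular points write $\mathbf f_m=\mathbf e\,Y_m(t,\l)$, where $\mathbf e$ is flat along $\l=\infty$. By (\ref{conn}),
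\begin{equation}
A_m=-Y_mT_mY_m^{-1}\big|_{\l=\l_m},\qquad \d_nY_m=-\frac{A_n}{\l-\l_n}Y_m\quad(n\neq m).
\label{Y}
\end{equation}
Also $L=Y_m\Lambda_mY_m^{-1}$, where $\Lambda_m$ is the matrix of multiplication by $y$ in the frame $\mathbf f_m$; it does not depend on $E$.

Choose analytic Jordan curves $\Gamma_m\subset D_m$ surrounding $\l_m^0$, and let each $\l_m$ lie inside $\Gamma_m$. Outside these curves parallel transport identifies $W_t$ with $W_{t^0}$. On $\Gamma_m$ we then have $\mathbf f_m(t)=\mathbf f_m(t^0)\,d$, where
\[
d=\Big(\frac{\l-\l_m}{\l-\l_m^0}\Big)^{T_m},\qquad d(\infty)=I .
\]
Write $\H=\bigoplus_mL^2(\Gamma_m,\C^{NK})=\H_+\oplus\H_-$. The $m$-th component of an element of $\H_+$ extends holomorphically inside $\Gamma_m$. That of an element of $\H_-$ extends outside $\Gamma_m$ and vanishes at $\infty$. Let $\Pi$ be the projection on $\H_-$. Multiplication by $d^{\pm1}$ preserves $\H_-$.

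Consider the sections of $W_{t^0}$ which are holomorphic outside all the curves and vanish at $\infty$. Let $\W\subset\H$ be the space of their boundary values in the frames $\mathbf f_m(t^0)$. Since $W_{t^0}$ is trivial, the theorems of Cauchy and Liouville give $\H=\W\oplus\H_+$. So $\W=(1+b)\H_-$ for a bounded operator $b:\H_-\to\H_+$. In the frames $\mathbf f_m(t)$ the same sections form the space $d^{-1}\W$. Therefore
\[
H^0(\L_t,E_t)\cong d^{-1}\W\cap\H_+\cong\ker\T,\qquad \T=\Pi d^{-1}(1+b):\H_-\to\H_- .
\]
Define
\begin{equation}
\tau_E=\det(d\,\T)=\det{}_{\H_-}\big(1+(d\Pi d^{-1}-\Pi)\,b\big).
\label{det}
\end{equation}
On $\Gamma_m\times\Gamma_m$ the operator $d\Pi d^{-1}-\Pi$ has an analytic kernel, proportional to $(d(\l)d(\l')^{-1}-I)/(\l-\l')$. It is thus of trace class, and holomorphic in $t$. So $\tau_E$ is holomorphic, $\tau_E(t^0)=1$, and $\tau_E$ vanishes exactly where $H^0\neq0$. The Euler characteristic of $E_t$ is zero, so this proves part 1.

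Next we differentiate. Put $\delta=d^{-1}\d_md$. It equals $-T_m/(\l-\l_m)$ on $\Gamma_m$ and zero on the other curves. We have $\d_m(d\,\T)=d\,[\delta,\Pi]\,d^{-1}(1+b)$. Also $d^{-1}(1+b)\T^{-1}=1+b_t$, where $b_t:\H_-\to\H_+$ has graph $d^{-1}\W$. Hence $\d_m\log\tau_E=\tr\,[\delta,\Pi](1+b_t)$. The commutator annihilates $\H_-$, and it sends $f\in\H_+$ to the function $T_mf(\l_m)/(\l-\l_m)$ on $\Gamma_m$. Consequently
\begin{equation}
\d_m\log\tau_E=\tr(T_mC_m).
\label{first}
\end{equation}
Here $C_mv$ is the constant term at $\l_m$, in the frame $\mathbf f_m$, of the section of $W_t$ which vanishes at $\infty$ and whose only singularity is $\mathbf f_mv/(\l-\l_m)$. This section is $\mathbf e\,Y_m(\l_m)v/(\l-\l_m)$. So $C_m=-Y_m^{-1}Y_m'|_{\l=\l_m}$, where the prime is $\d/\d\l$.

The right side of (\ref{first}) does not involve the curves. Hence the determinants for different curves agree and define $\tau_E$ on all of $B$. By (\ref{Y}),
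\[
\d_n(Y_m^{-1}Y_m')=\frac{Y_m^{-1}A_nY_m}{(\l-\l_n)^2},
\]
and (\ref{hirota}) follows.

The collection $Y^{-1}=(Y_m^{-1})$ expresses $\mathbf e(t)$ in the frames $\mathbf f_m(t)$. Its columns lie in $\H_+$. They differ from those of $d^{-1}Y(t^0)^{-1}$ by elements of $d^{-1}\W$, because $\mathbf e$ is flat at $\infty$. Thus
\begin{equation}
Y(t)^{-1}=d^{-1}\big(1-(1+b)\T^{-1}\Pi d^{-1}\big)Y(t^0)^{-1}.
\label{sol}
\end{equation}
The operator $\tau_E\T^{-1}$ is holomorphic in $t$. So $Y$, $A_m$ and $L$ are meromorphic on $B$ and holomorphic outside $\Theta$.

Finally, suppose all $A_m$ were holomorphic near a point $t^*\in\Theta$. Away from the hypersurfaces $\l=\l_m$, the matrix relating $\mathbf e$ to a local flat frame solves a compatible linear system with holomorphic coefficients. So $\mathbf e$ extends as a frame across $\Theta$ there. The remaining set $\{t\in\Theta,\ \l=\l_m\}$ has codimension two, and by Hartogs' theorem $\mathbf e$ extends as a frame everywhere. Then $t^*$ is regular, a contradiction.
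\hfill$\Box$

\medskip
Formulas (\ref{Y}) and (\ref{sol}) express the general solution through one linear integral equation.

\subsection{Painlev\'e property}

In a box the branch points cannot wind around each other. We now remove this restriction. A Lax bundle \emph{continues along a path} if the path is covered by a chain of boxes carrying Lax bundles, each identified with the previous one near a common point of the path. By part 2 of Theorem \ref{thm-gen} the continuation is unique. The usual monodromy argument then shows that it is invariant under homotopies through paths along which it exists.

Let $\Omega\subset\C\setminus\{\l_1^0,\dots,\l_M^0\}$ be a domain containing punctured neighbourhoods of these $M$ points. Let $\Omega^{(M)}$ be the space of $M$-tuples of distinct points of $\Omega$. The group $G$ is again arbitrary.

\begin{theorem}\label{thm-pain}
Let $E$ be a Lax bundle near $t^0$. Suppose that, for each $m$, its restriction to the $m$-th axis continues along every path in $\Omega$ starting near $\l_m^0$. Then $E$ continues along every path in $\Omega^{(M)}$ starting near $t^0$. If $t^0$ is regular, the corresponding solution of (\ref{s1})--(\ref{s3}) is meromorphic on the universal cover of $\Omega^{(M)}$.
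\end{theorem}

By Theorem \ref{thm-sys}, the hypothesis holds whenever the Goursat data continue holomorphically along these paths. So the singularities other than poles are fixed: they occur only where $\l_m=\l_n$ or $\l_m\in\d\Omega$.

\medskip\noindent\textit{Proof.}
Let $\G$ be the sheaf on $\Omega$ of germs of holomorphic maps to $G$ which continue, as maps to $G$, along every path in $\Omega$. It is a locally constant sheaf of groups. An \emph{$\Omega$-atlas} of a Lax bundle is a family of local flat frames which covers the part of $X$ where $\l\in\Omega$, and whose transition functions are sections of $\G$ evaluated at $\l$. We take such atlases to be maximal.

\emph{Step 1: $E$ has an $\Omega$-atlas near $t^0$.} Work over a box of small discs with $D_m\setminus\{\l_m^0\}\subset\Omega$. The curve $\pi^{-1}(\C)\subset\L_0$ is Stein, so $E_0$ has a holomorphic connection on it. Its local horizontal frames $\varphi$ differ by constants.

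Any point of $X$ with $\l\in\Omega$ is joined within its leaf to a point of $\L_0$. That point is unramified, since $\l_m^0\notin\Omega$. Transporting $\varphi$ along the neighbouring leaves gives a flat frame near the chosen point. The connection along the leaves is nonsingular and the leaves are simply connected, as in Lemma \ref{lem}.

A leaf meets $\L_0$ more than once only if $\l\in D_m$ for some $m$. Its points on $\L_0$ are then cyclically permuted when $\l_m$ runs along a lasso $\omega$ on the $m$-th axis, from $\l_m^0$ around $\l$ and back. It is therefore enough to show that the matrix $\mathcal M(\l)$ of parallel transport along $\omega$, in the frames $\varphi$, belongs to $\G$.

Let $\l$ move along a smooth path $c(u)$ in $\Omega$. Choose an isotopy $k_u$ of $\C$, with compact support in $\Omega$, such that $k_0$ is the identity and $k_u(c(0))=c(u)$. Then $k_u(\omega)$ is a lasso around $c(u)$. Its tail starts at $\l_m^0$ and otherwise lies in $\Omega$, and its loop bounds a disc in $\Omega$. By hypothesis the bundle on the axis continues along the tail and over this disc. So transport along $k_u(\omega)$ is defined for $\l$ near $c(u)$, and it is an isomorphism between fibres of $E_0$. It is holomorphic in $\l$, being given by a linear differential equation with parameter. It is unchanged by small changes of $u$. This is the required continuation of $\mathcal M$.

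\emph{Step 2: a Lax bundle with an $\Omega$-atlas near $t^1$ extends, with its atlas, to any box $\Delta=\prod\Delta_m$ containing $t^1$ with $\Delta_m\subset\Omega$.} On $\L_{t^1}$ the frames of the atlas form a torsor under the locally constant sheaf $\pi^{-1}\G$. This remains true at the ramification points. The components of $\pi^{-1}(\Delta_m)$ are simply connected, so the torsor has a section $\psi$ over them. Form $E[\psi]$ over $\Delta$ with base point $t^1$.

Near $t^1$ the frame $\psi$ extends to a flat frame of the given bundle, so the two bundles agree there by Theorem \ref{thm-gen}. In the gluing construction of $E[\psi]$, take the flat frames $\psi\cdot\G$ on the pieces $X_m$, and the pull-back of the atlas on the outer piece. They are compatible because $\psi$ belongs to the atlas. This gives an $\Omega$-atlas of $E[\psi]$.

\emph{Step 3.} Every path in $\Omega^{(M)}$ is covered by a finite chain of such boxes, so Steps 1 and 2 continue $E$ along it. If one box contains a regular point, then regular points are dense in it by Theorem \ref{thm-tau}. The next box then contains a regular point too, which we take as its base point. Theorem \ref{thm-tau} continues the solution meromorphically from box to box, and the monodromy theorem completes the proof.
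\hfill$\Box$

\subsection{The system in the case of two-fold coverings}

Take $y^2=p(\l)=\prod_{m=1}^{2g+2}(\l-\l_m)$, with $g$ arbitrary. A $2K\times2K$ matrix polynomial $L$ is admissible exactly when $\deg L\le g+1$ and $L^2=p(\l)I$. Since $h_m=-y/(2(\l-\l_m))$, the system becomes
\[
\d_nA_m=\frac{[A_m,A_n]}{\l_m-\l_n},\qquad
\d_mL=\frac{[L,A_m]-\frac12L}{\l-\l_m},\qquad
L(\l_m)A_m=0 .
\]
The constraints on $A_m$ can be solved. Put $L_m=L(\l_m)$ and $L'_m=L'(\l_m)$. Then $L_m^2=0$ and $L_mL_m'+L_m'L_m=p'(\l_m)I$, so the kernel and the image of $L_m$ coincide. For $\d_mL$ to be a polynomial we need $A_mL_m=-\frac12L_m$. Together with $L_mA_m=0$ this gives
\[
A_m=-\frac{L_mL'_m}{2p'(\l_m)}+L_mZ_mL_m
\]
with an arbitrary matrix $Z_m$. The last term has $K^2$ free parameters. They play the role of $J_m$ in (\ref{ell}), while $L$ records the bundle $E_t$.

\section{Relationship to isomonodromic deformations}
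\label{sec-iso}

Give $E_0$ a meromorphic connection with simple poles at points $Q_j$ outside $\pi^{-1}(\bigcup D_m)$. Let $\psi$ consist of horizontal frames. Each fibre $E_t$ of $E[\psi]$ then inherits a connection: the given one on the outer piece, and the one making $\psi$ horizontal on the other pieces. Its poles have fixed projections $\pi(Q_j)$, and its monodromy and local forms at the poles do not depend on $t$. We call such Lax bundles, and the corresponding solutions, \emph{isomonodromic}. The solutions obtained from Schlesinger systems in \cite{KK,Shr} are of this kind.

\begin{theorem}\label{thm-dense}
Let $E$ be a Lax bundle over a box $B$ with $t^0$ regular, and let $B'\Subset B$ be a box containing $t^0$. On $B'$ the corresponding solution is
\begin{enumerate}
\item a limit of isomonodromic solutions with the same group $G$;
\item a limit of solutions, with group $GL(K,\C)$, whose matrices $A_m$ are algebraic functions of $\l_1,\dots,\l_M$.
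\end{enumerate}
In both cases the tau-functions converge locally uniformly on $B'$, and $L$ and $A_m$ converge locally uniformly on $B'\setminus\Theta$.
\end{theorem}

\noindent\textit{Proof.}
Write $E=E[\psi]$. Choose the curves $\Gamma_m$ to surround $\overline{D'_m}$, and choose slightly larger curves in $D_m$. Let $Z\subset Z'\subset\L_0$ be the preimages of the closed regions they bound. Both are disjoint unions of closed discs.

The matrices $Y_m(t^0)$ and the operator $b$ depend continuously on $\psi|_Z$ in the uniform norm. By (\ref{Y}), (\ref{det}) and (\ref{sol}), it suffices to approximate $\psi$ uniformly on $Z$ by frames of the required type.

We use the following form of Runge's theorem. Let $\mathcal E$ be a vector bundle on $\L_0$. Choose a reduced divisor $S$ outside $Z'$ with $H^1(\mathcal E(S))=0$. Then any simple principal part at a point $Q$ near $Z'$ is realized by a section of $\mathcal E(S+Q)$. These sections can be chosen holomorphically in $Q$, since a surjection of vector bundles on a Stein curve splits. We obtain a Cauchy kernel $C(P,Q)$. For any section $\theta$ holomorphic near $Z'$,
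\[
\theta(P)=\frac1{2\pi i}\oint_{\d Z'}C(P,Q)\,\theta(Q)
\]
for $P$ inside $Z'$. The Riemann sums of this integral are global meromorphic sections with simple poles on $\d Z'\cup S$. They converge to $\theta$ uniformly near $Z$.

1. Take $\mathcal E=\operatorname{ad}E_0\otimes\Omega^1_{\L_0}$. The vanishing of $H^1(\mathcal E(S))$ also gives a connection $\nabla^*$ on $E_0$ with simple poles on $S$. Near $Z'$, the connection making $\psi$ horizontal is $\nabla^*+\theta$ with $\theta$ holomorphic. Replace $\theta$ by the Riemann sums. This gives connections with simple poles outside $Z$. Their horizontal frames, normalized to equal $\psi$ at one point of each disc, converge to $\psi$ on $Z$.

2. Take $\mathcal E=E_0$ and approximate the columns of $\psi$. This gives global meromorphic frames $\psi^{(k)}\to\psi$, holomorphic and invertible near $Z$ for large $k$. Each extends to a flat meromorphic frame of $E[\psi^{(k)}]$.

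In this frame $\nabla_m=\d_m$, and sections of $E_t$ are $K$-tuples of meromorphic functions on $\L_t$. They are holomorphic except at finitely many points with fixed projections. At those points their Laurent coefficients obey linear conditions independent of $t$. The family $\L_t$ is algebraic by the Riemann existence theorem. So the frame $\mathbf e$, with its normalization at $\infty$, is found by linear algebra over a field of algebraic functions of $t$. By (\ref{conn}) the $A_m$ are algebraic.
\hfill$\Box$

\medskip\noindent\textbf{Remark.}
Density cannot be improved to equality. Away from its poles an isomonodromic bundle has an atlas with constant transition functions. By Step 2 of the proof of Theorem \ref{thm-pain}, it continues along every path on which the branch points stay distinct and avoid the $\pi(Q_j)$. General Goursat data can have natural boundaries, as the next theorem shows.

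\section{The case of elliptic coverings}
\label{sec-ell}

We recall the setting of \cite{Shr}. The covering is simple, has genus one and is unramified over $\infty$, so $M=2N$. The Abel map $\nu$ has periods $1$ and $\mu$. Near $P_m$ we have $\nu=\g_m+v_mx+O(x^2)$. We put $\alpha_m=v_m^2/2$ and $\rho=\theta_1'/\theta_1$.

Let $\epsilon=e^{2\pi i/K}$ and $F=\operatorname{diag}(1,\epsilon,\dots,\epsilon^{K-1})$. Let $H$ be the cyclic permutation matrix with $HF=\epsilon FH$. Denote by $\A$ the bundle on $X$ whose sections are matrix functions with
\[
f(\g+1)=F^{-1}f(\g)F,\qquad f(\g+\mu)=Hf(\g)H^{-1}.
\]
In the basis $\sigma_{ab}=H^aF^b$ it is a sum of flat line bundles with multipliers $(\epsilon^a,\epsilon^b)$. For traceless $J$, the function $r(\g)J$ is the unique traceless section of $\A$ whose only singularity is a simple pole at $\g=0$ with residue $J$.

We use two results of \cite{Shr}. The first is that (\ref{ell}) is the compatibility condition of (\ref{lin}) with $U_m=r(\nu-\g_m)J_m$. The second is Theorem 2 of that paper. It concerns an isomonodromic solution $\Psi$ of
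\begin{equation}
\frac{d\Psi}{d\g}=\sum_j\big(r(\g-z_j)R_j\big)\Psi ,
\label{fuchs}
\end{equation}
where the $R_j$ solve the elliptic Schlesinger system and no two eigenvalues of an $R_j$ differ by an integer. If $z_j=\nu(Q_j)$ with $\pi(Q_j)$ fixed, then $\Psi$ satisfies (\ref{lin}) with $J_m=-\alpha_m\sum_jr(\g_m-z_j)R_j$.

\begin{theorem}\label{thm-ell}
Let $B$ be a box, and let $j_m:D_m\to sl(K,\C)$ be arbitrary holomorphic functions.
\begin{enumerate}
\item The system (\ref{ell}) has exactly one solution near $t^0$ with $J_m=j_m$ on the $m$-th axis. This solution is meromorphic on $B$. The function $\tau_{\rm ell}^K$ is holomorphic on $B$ and vanishes exactly at the singular points of the solution.
\item Let $\Omega$ be as in Theorem \ref{thm-pain}. If each $j_m$ continues holomorphically along all paths in $\Omega$, then the $J_m$ are meromorphic and $\tau_{\rm ell}^K$ is holomorphic on the universal cover of $\Omega^{(M)}$.
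\item On every box $B'\Subset B$ containing $t^0$, the solution is a limit, locally uniformly away from its poles, of solutions coming from the elliptic Schlesinger system.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof.}
1. Let $G$ be the group of maps $f\mapsto u\,h^{-1}fh$ of the space of $K\times K$ matrices, where $u\in SL(K,\C)$ and $h$ lies in the group generated by $F$ and $H$. Then $\A$ is a $G$-bundle. A Lax structure on it has the form $\nabla_m=\d_m-U_m$, where $U_m$ is a traceless section of $\A$ with a simple pole at $P_m$, acting on the left. So Lax structures on $\A$ are the same as solutions of (\ref{ell}).

Holomorphic sections of $\A$ are scalar functions of $t$. Hence an automorphism of this $G$-bundle which is the identity at $t^0$ is the identity. Uniqueness now follows from part 3 of Theorem \ref{thm-gen}.

On a single axis there is no compatibility condition, so the $j_m$ define Lax bundles over the axes. Let $V=E[\psi]$ be their extension to $B$. It is obtained from $\A$ by regluing with left multiplication by $SL(K,\C)$-valued functions. So $V$ is a right $\A$-module, and its sections have determinants.

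\emph{The points where $V_t\cong\A_t$.} On a fibre, $\A_t=\operatorname{End}\chi$ for a bundle $\chi$ of rank $K$. This bundle is simple, since $\dim H^0(\A_t)=1$. A simple bundle on an elliptic curve has coprime rank and degree, is stable, and is the only semistable bundle with its rank and determinant \cite{At,Tu}. We have $V_t=\operatorname{Hom}(\chi,\chi')$, where $\chi'$ comes from $\chi$ by the same regluing. In particular $\det\chi'=\det\chi$.

Let $\ell$ be the flat line bundle with multipliers $(1,e^{\pi i/K})$, and put $E=V\otimes\ell$. This is a Lax bundle of rank $K^2$ and degree zero. If $\chi'\cong\chi$, then $E_t$ is a sum of non-trivial unitary flat line bundles, so $t$ is regular. Otherwise $\chi'$ has a subbundle $\chi''$ of larger slope. Then $\operatorname{Hom}(\chi,\chi'')\otimes\ell\subset E_t$ has positive degree and hence a section. So the zero set $\Theta$ of $\tau_E$ is exactly the set where $\chi'\not\cong\chi$.

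\emph{The solution.} Outside $\Theta$ the space $H^0(V_t)$ is one-dimensional and its non-zero elements are isomorphisms. By Grauert's theorems the direct image of $V$ on $B$ is coherent, and outside $\Theta$ it is the line bundle with these fibres. So near any point of $B$ there is a section $s\not\equiv0$ of $V$, unique up to a meromorphic function of $t$. Write the flat frame near $P_m$ as $s\Psi$, and set
\begin{equation}
J_m=-\frac{v_m}{2}\,\frac{\d\Psi}{\d x}\Psi^{-1}\Big|_{x=0}.
\label{J}
\end{equation}
This does not depend on $s$, and it is meromorphic on $B$.

Near a point outside $\Theta$ we can arrange $\det s=1$. Then $f\mapsto sf$ is an isomorphism of $G$-bundles $\A\to V$, and it gives $\A$ a Lax structure. By (\ref{field}), the residues of $U_m=\d_m\Psi\,\Psi^{-1}$ in the variable $\nu$ are the matrices (\ref{J}). So they solve (\ref{ell}) and are holomorphic outside $\Theta$. On the axes we may take $s=1$, which gives $J_m=j_m$.

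\emph{The tau-function.} Work outside $\Theta$ with $\det s=1$. Write $\Psi=\exp(c_1x+c_2x^2+\dots)\Psi_0$. The $c_i$ are traceless, and $c_1=-2J_m/v_m$. At a simple branch point $T_m$ equals $\frac12$ on the block $x\psi$ and zero elsewhere. Let the section of $E_t$ whose only pole is at $P_m$ have components $\xi/x+\xi_0+\xi_1x+\dots$ in the flat frame. Then (\ref{first}) reads
\[
\d_m\log\tau_E=\tfrac12\tr(\xi\mapsto\xi_1).
\]
In the constant frame of $\A\otimes\ell$ the same section is $(x^{-1}+\kappa_0+\kappa_1x+\dots)\Psi_0\xi$. The operators $\kappa_i$ are diagonal in the basis $\sigma_{ab}$ and do not depend on the solution. Multiplying by $\Psi^{-1}$, we see that $\xi\mapsto\xi_1$ is conjugate to
\[
\kappa_1-c_1\kappa_0+\tfrac12c_1^2-c_2 ,
\]
where matrices act by left multiplication. In the basis $\sigma_{ab}$, every diagonal entry of left multiplication by $c$ equals $\tr c/K$. Hence
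\[
\d_m\log\tau_E=\tfrac12\tr\kappa_1+\frac K4\tr c_1^2=\tfrac12\tr\kappa_1+K\,\frac{\tr J_m^2}{2\alpha_m}.
\]
The term $\frac12\tr\kappa_1$ is the value for the zero solution. For that solution every point is regular, so its determinant $\tau_0$ has no zeros. By (\ref{tauell}),
\[
\tau_{\rm ell}^K=\mathrm{const}\cdot\tau_E/\tau_0 .
\]
This function is holomorphic, with zero set $\Theta$. By (\ref{tauell}) it cannot vanish at a point where all the $J_m$ are holomorphic.

2. By Theorem \ref{thm-pain}, $V$ continues as a Lax bundle with group $G$ along every path in $\Omega^{(M)}$. In each box of the chain choose a base point which lies in the previous box and outside $\Theta$. The proof of meromorphy and of the formula for $\tau_{\rm ell}^K$ used only that $V\cong\A$ at the base point. So it applies in each box.

3. Take $Z\subset Z'$ as in the proof of Theorem \ref{thm-dense}. The matrix $\theta=(d\psi/d\g)\psi^{-1}$ is a traceless section of $\A$ near $Z'$. Inside $Z'$,
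\[
\theta(\g)=-\frac1{2\pi i}\oint_{\d Z'}r(\g-z)\theta(z)\,dz .
\]
The Riemann sums have the form $\sum_jr(\g-z_j)R_j$ with small $R_j$. After a slight perturbation, the eigenvalues of each $R_j$ are distinct and do not differ by integers. Take these matrices as initial values for the elliptic Schlesinger system.

By the result of \cite{Shr} quoted above, we get solutions $J^{(k)}$ of (\ref{ell}) for which a solution of (\ref{fuchs}) is a flat frame. By Theorem \ref{thm-gen} their Lax bundles are $V^{(k)}=E[\psi^{(k)}]$, where $\psi^{(k)}$ solves (\ref{fuchs}) at $t^0$. With the same initial values as $\psi$, we have $\psi^{(k)}\to\psi$ on $Z$. Hence the determinants (\ref{det}) of $V^{(k)}\otimes\ell$ converge to $\tau_E$.

As in the proof of Theorem \ref{thm-tau}, $H^0(V_t)$ is the kernel of a Fredholm operator, namely $\Pi d^{-1}$ applied to the boundary values of outer sections in the frames $x^j\psi$. This operator depends continuously on $(t,\psi|_Z)$. On a compact subset of $B'\setminus\Theta$ the kernel is one-dimensional for $\psi$ and for $\psi^{(k)}$ with $k$ large, so it varies continuously. Thus locally we can choose $s^{(k)}\to s$, and (\ref{J}) gives $J^{(k)}_m\to J_m$.
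\hfill$\Box$

\end{document}
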